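# A short proof of the Hwang–Singer existence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hwang and Singer constructed complete Kähler metrics of constant scalar curvature $c$ on disc bundles for all $c$ below a threshold $c_0$, and on the whole line bundle for $c=c_0$. We give a short, self-contained proof. Once the momentum half-line is compactified to $[0,1]$, the threshold is the minimum of a continuous function, and one exhaustion function proves completeness in all cases.

## 1. The theorem

Let $p:(L,h)\to(M,\omega_M)$ be a Hermitian holomorphic line bundle over a connected Kähler manifold of complex dimension $m$. Write $\gamma=-i\partial\bar\partial\log h$ for its curvature and $\rho_M$ for the Ricci form of $\omega_M$. Let $r$ be the squared norm on $L$, and put $s=\log r$ and $\Delta(L)=\{r<1\}$. Pullbacks are suppressed. Scalar curvature means $\operatorname{tr}_\omega\rho$, where $\operatorname{tr}_\omega\omega$ is the complex dimension. Put
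$$\omega_\tau=\omega_M-\tau\gamma,\qquad Q(\tau)=\omega_\tau^m/\omega_M^m,\qquad R(\tau)=\text{the scalar curvature of }\omega_\tau .$$
The data are *$\sigma$-constant* if the eigenvalues of $\gamma$ relative to $\omega_M$ are constant on $M$, and so is $R(\tau)$ for each $\tau\ge0$.

The *Calabi ansatz* is
$$\omega=\omega_M+i\partial\bar\partial f(s).\tag{1}$$
Call a Kähler metric on $\{r<r_*\}$, where $0<r_*\le\infty$, *adapted* if it has the form (1) off the zero section and restricts to $\omega_M$ on the zero section.

**Theorem** (Hwang–Singer [HS, Theorem 2]). *Suppose that the data are $\sigma$-constant, that $\gamma\le0$ and $\gamma\ne0$, and that $\omega_M$ is complete. There are adapted metrics $g_c$ of scalar curvature $c$, one for each $c\in\mathbb R$, and a number $c_0$, with the following properties.*

- **(a)** *The domain of $g_c$ is $\Delta(L)$ if $c<c_0$, and is $L$ if $c\ge c_0$.*
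- **(b)** *The metric $g_c$ is complete if $c\le c_0$.*
- **(c)** *For at most finitely many $c>c_0$ is $g_c$ complete, or extendable to a Kähler metric on $\mathbb P(L\oplus\mathcal O)$.*
- **(d)** *The metric $g_c$ is Einstein if and only if $\frac{c}{m+1}\omega_M=\rho_M+\gamma$.*
- **(e)** *After a dilation of the fibres, every adapted metric of scalar curvature $c$ is a restriction of $g_c$. In particular, for $c\ge c_0$ there is no complete one on $\Delta(L)$.*

We use the numbering of the 1998 arXiv version of [HS]. There the clause about $c>c_0$ is worded as "at most finitely many" on the disc bundle. As its proof shows, it concerns metrics given by the ansatz. Part (c) is the count made in that proof, and part (e) gives the clause as worded, with "none" in place of "finitely many". Part (d) is stated in [HS] for $c\le0$.

### Previous work

The ansatz is due to Calabi [Ca], and the use of the moment map as a coordinate to Koiso and Sakane [KS]. Special cases of the theorem are in [Ca, Le, PP, Si]. The scalar curvature formula (4) below is [HS, Theorem 1]. Under stronger hypotheses it is due to Guan [Gu] and Hwang [Hw].

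The only proof of the full theorem that I know is the original one. Later variants, such as [Fu, §§3–4] and [FYZ, §3], follow its analysis and treat finite and infinite ends of the momentum interval separately. Tian and Zhang [TZ, §2.6] give a concise account of the local computations over products of curves.

### What is new

The metrics and the linear ODE for them are those of [HS]. Our curvature computation and our extension across the zero section are condensed versions of standard arguments. The simplification lies in the global argument, which is carried out on the closed interval $0\le x\le1$, where $x=\tau/(1+\tau)$.

| Step | In [HS] | Here |
|---|---|---|
| Completeness | Levi-Civita connection, total geodesy of fibres, classification of ends (Propositions 2.2, 2.3) | One exhaustion with bounded gradient |
| Threshold and domain | Half-line of allowable $c$, growth rates, and two cases at $c_0$, one needing a perturbation argument (Lemmas 3.1, 3.2) | A continuous function attains its minimum |
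| Einstein criterion | Solve a second ODE and match the solutions (Lemma 3.4) | One identity and its trace |

Hwang and Singer observe, after establishing their threshold, that it is the infimum of the function $C$ used below. Projective changes of momentum coordinate appear in [AC]. Ebenfelt, Xiao and Xu [EXX] use a reciprocal momentum coordinate to study boundary regularity of Kähler–Einstein metrics on disc bundles. The point here is that such a coordinate removes the case distinctions from the existence proof.

We also supply a step in (c). The non-constancy of a certain rational function is asserted without proof in [HS, Lemma 3.3], and it fails when $\gamma=0$.

Sections 2–4 contain the whole proof and use no result of [HS]. Section 5 treats their companion theorems and is not needed for the main one.

## 2. Curvature

This section uses none of the hypotheses of the theorem, so $Q$ and $R$ may depend on the point of $M$.

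Off the zero section put $\eta=i\partial s\wedge\bar\partial s$, $\tau=f'(s)$ and $\phi=f''(s)$. Since $i\partial\bar\partial s=-\gamma$, the form (1) is
$$\omega=\omega_\tau+\phi\,\eta.\tag{2}$$
Take local coordinates $z^j$ on $M$ and a linear fibre coordinate $w$. Then (2) is block diagonal in the coframe
$$dz^1,\dots,dz^m,\qquad \partial s=dw/w+\partial\log h .$$
So $\omega$ is Kähler exactly when $\omega_\tau>0$ and $\phi>0$. In that case we regard $\phi=d\tau/ds$ as a function of $\tau$, called the *profile*. (The profile in [HS] is $2\phi$.)

For a function $u$ of $\tau$ and of the point of $M$, write $u'=\partial u/\partial\tau$ and define
$$Du=-u\gamma+\phi u'\eta .$$
Since $Q'/Q=-\operatorname{tr}_{\omega_\tau}\gamma$, we have
$$\omega=\omega_M+D\tau,\qquad \operatorname{tr}_\omega Du=(Qu)'/Q.\tag{3}$$

**Lemma 1.** *The scalar curvature of $\omega$ is*
$$\sigma=R-(Q\phi)''/Q.\tag{4}$$
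*If $Q$ depends only on $\tau$, then every $\omega_\tau$ has Ricci form $\rho_M$, and $\omega$ has Ricci form*
$$\rho=\rho_M-Du,\qquad u=(Q\phi)'/Q.\tag{5}$$

*Proof.* Our coframe differs from the holomorphic coframe $dz^j,\,dw/w$ by a matrix of determinant one. Hence $\rho=-i\partial\bar\partial U$, where $U=\log(\phi\det\omega_\tau)$ and the determinant is taken in the coordinates $z^j$.

Let $\partial_M$ and $\bar\partial_M$ denote derivatives along $M$ at fixed $\tau$. We have $\phi U'=u$, with $u$ as in (5), so $\bar\partial U=\bar\partial_MU+u\,\bar\partial s$. Differentiating again gives
$$\rho=\operatorname{Ric}(\omega_\tau)-Du-i\big(\partial_Mu\wedge\bar\partial s+\partial s\wedge\bar\partial_Mu\big).$$
The last term is off-diagonal, so taking the trace and using (3) gives (4).

If $Q$ depends only on $\tau$, the last term vanishes. Also $\omega_\tau^m$ is then a constant multiple of $\omega_M^m$, so $\operatorname{Ric}(\omega_\tau)=\rho_M$. ∎

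## 3. Domain and completeness

Assume that $\gamma\le0$ and that $\omega_M$ is complete. Put
$$x=\frac{\tau}{1+\tau},\qquad \psi(x)=\frac{\phi(\tau)}{(1+\tau)^2}.\tag{6}$$
The equation $d\tau/ds=\phi$ becomes $dx/ds=\psi$.

**Lemma 2.** *Let $\psi$ be smooth on $[0,1]$, with $\psi=x+O(x^2)$ at $0$. Let $a$ be its first zero in $(0,1]$, or let $a=1$ if there is none. Then the function $\phi$ given by (6) is the profile of an adapted metric on a set $\{r<r_*\}$, on which $x$ ranges over $[0,a)$. Moreover:*

1. *$r_*=\infty$ if and only if $\psi(a)=0$;*
2. *the metric is complete if and only if $a=1$ or $\psi'(a)=0$.*

*Proof.* Solve $dx/ds=\psi$ by
$$r=x\exp\int_0^x\Big(\frac1{\psi(\xi)}-\frac1\xi\Big)\,d\xi .$$
The integrand is smooth on $[0,a)$. The derivative $dr/dx$ equals $1$ at $0$ and $r/\psi>0$ elsewhere. So $x\mapsto r$ is a diffeomorphism of $[0,a)$ onto some $[0,r_*)$. If $\psi(a)\neq0$, the integrand is bounded. If $\psi(a)=0$, then $\psi=O(a-x)$ and the integral diverges at $a$. This proves 1.

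Now $\tau/r$ is a smooth function of $r\in[0,r_*)$, equal to $1$ at $0$. Hence
$$f=\int_0^r(\tau/r)\,dr=r+O(r^2)$$
is smooth on $\{r<r_*\}\subset L$, and $df/ds=\tau$. The form $\omega=\omega_M+i\partial\bar\partial f$ is positive off the zero section by (2). Along the zero section it equals $\omega_M+ih\,dw\wedge d\bar w$. It is therefore an adapted metric with profile $\phi$.

By (2) and continuity,
$$|dx|^2=2\psi^2/\phi=2(1-x)^2\psi=:G(x).$$
The function $G$ is smooth on $[0,1]$ and always vanishes at $a$. The condition in 2 says exactly that $G'(a)=0$.

If $G'(a)=0$, then $G\le K(a-x)^2$ on $[0,a]$ for some $K$, so $\log(a-x)$ has bounded gradient. Also $p$ does not increase distances, because $\omega\ge\omega_M$. A bounded set therefore lies over a compact subset of $M$ and inside $\{x\le a_1\}$ for some $a_1<a$. It is thus relatively compact, and the metric is complete.

If $G'(a)\ne0$, a ray in a fibre leaves every compact set and has finite length $\int_0^a dx/\sqrt G$. So the metric is incomplete. ∎

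When $r_*<\infty$, we dilate the fibres to make $r_*=1$.

## 4. Proof of the theorem

Diagonalize $-\gamma$ relative to $\omega_M$ at one point. Let $k_j\ge0$ be its eigenvalues, and let $\rho_j$ be the diagonal entries of $\rho_M$. By $\sigma$-constancy and Lemma 1,
$$Q=\prod_j(1+k_j\tau),\qquad R=\sum_j\frac{\rho_j}{1+k_j\tau}.$$
So $QR$ is a polynomial of degree at most $\deg Q$. Define polynomials $A$ and $B$ by
$$A''=QR,\quad A(0)=0,\quad A'(0)=1;\qquad B''=Q,\quad B(0)=B'(0)=0 .$$
Then $\deg A\le\deg B=\deg Q+2$, and $B>0$ for $\tau>0$.

By (4), the profile $\phi_c=(A-cB)/Q$ gives scalar curvature $c$. Under (6) it becomes
$$\psi_c=(C-c)\,\beta,\qquad C=\frac AB,\qquad \beta=\frac{B}{(1+\tau)^2Q}.\tag{7}$$
Both $C$ and $\beta$ are rational in $x$. By the degree count, they are finite on $0<x\le1$ and $\beta$ is positive there, *including at $x=1$*. At $x=0$ we have $\psi_c=x+O(x^2)$. So Lemma 2 applies to $\psi_c$ and defines $g_c$.

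Since $C\sim2/x\to+\infty$ as $x\to0$, the function $C$ attains a minimum on $(0,1]$. Set
$$c_0=\min_{0<x\le1}C .$$

**(a)** By (7), $\psi_c$ has a zero in $(0,1]$ if and only if $c\ge c_0$. Apply part 1 of Lemma 2.

**(b)** If $c\le c_0$, then $\psi_c\ge0$ on $[0,1]$. So either $a=1$, or $a$ is an interior minimum and $\psi_c'(a)=0$. Apply part 2 of Lemma 2.

**(c)** If $c>c_0$, then $\psi_c$ is negative somewhere, so $a<1$. Thus $\phi_c$ has a first positive zero $b$. Regarding $C$ as a function of $\tau$ and writing $\phi_c=(C-c)B/Q$, we get
$$c=C(b),\qquad \phi_c'(b)=H(b),\qquad\text{where } H=BC'/Q .$$

If $g_c$ is complete, then $H(b)=0$ by Lemma 2.

Suppose instead that $g_c$ extends to $\mathbb P(L\oplus\mathcal O)$. On a fibre with unitary coordinate $w$, put $\zeta=1/w$. The Kähler form of the fibre is $r\phi_c\,i\,d\zeta\wedge d\bar\zeta$, so $\log(r\phi_c)$ has a finite limit as $s\to\infty$. Its $s$-derivative $1+\phi_c'$ tends to $1+H(b)$. Hence $H(b)=-1$.

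It therefore suffices to show that the rational function $H$ is not constant. Suppose $H\equiv\kappa$, so that $C'=\kappa Q/B$. Put $q=\sum k_j$, which is positive because $\gamma\neq0$. Then
$$\frac QB=\frac{1+q\tau+\cdots}{\tau^2/2+q\tau^3/6+\cdots}=\frac2{\tau^2}+\frac{4q}{3\tau}+\cdots .$$
The derivative of a rational function has no residues, so $\kappa=0$. This is impossible, since $C$ has a pole at $0$.

**(d)** The only possible Einstein constant is $\lambda=c/(m+1)$. With $u$ as in (5), put $v=u-1+\lambda\tau$, so that $v(0)=0$. Since $D1=-\gamma$, equations (3) and (5) give
$$\rho-\lambda\omega=(\rho_M+\gamma-\lambda\omega_M)-Dv.\tag{8}$$
If the left side vanishes, its horizontal block shows that the bracket equals $-v\gamma$. Letting $\tau\to0$, we see that the bracket vanishes.

Conversely, suppose the bracket vanishes. The left side of (8) is trace-free, so $(Qv)'=0$ by (3). Hence $v=0$ and $\rho=\lambda\omega$.

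**(e)** Take any adapted metric of scalar curvature $c$, with profile $\phi$. On a fibre with unitary coordinate $w$, its Kähler form is $(\phi/r)\,i\,dw\wedge d\bar w$. So $d\tau/dr=\phi/r$ has a finite positive limit as $r\to0$. It follows that $\tau$ has a finite limit $\tau_0$, and that $\phi\sim\tau-\tau_0$.

In a local trivialization, restrict (2) to $\{w=\varepsilon\}$ and let $\varepsilon\to0$. This shows that the metric on the zero section is $\omega_M-\tau_0\gamma$, so $\tau_0=0$.

Now (4) and $\phi\sim\tau$ force $\phi=\phi_c$. The equation $ds=d\tau/\phi_c$ determines $s$ up to an additive constant, which is a dilation of the fibres. Finally, for $c\ge c_0$, the restriction of $g_c$ to a proper open subset of the connected manifold $L$ is incomplete. ∎

## 5. The companion theorems

### Vector bundles ([HS, Theorem 4])

Let $E$ be a Hermitian holomorphic bundle of rank $n\ge2$ over a complete Kähler manifold $(Y,\omega_Y)$ of dimension $d$. Let $L\to M=\mathbb P(E)$ be the tautological bundle, so that $L$ and $E$ agree off their zero sections. Assume that $\omega_\tau=\omega_Y-\tau\gamma$ is Kähler with constant scalar curvature for all $\tau>0$, and that $\gamma$ has constant eigenvalues relative to one of these forms. Let $\rho_M$ be their common Ricci form.

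*Then (a), (b), (e) and the completeness statement in (c) hold with $E,\omega_Y$ in place of $L,\omega_M$. The Einstein condition is $\frac c{n+d}\omega_Y=\rho_M+n\gamma$.*

*Proof.* In a basis diagonalizing the family $\omega_\tau$ at a point, the entries are affine in $\tau$ and positive for $\tau>0$. Exactly $n-1$ of them vanish at $0$. So $\gamma\le0$, and relative to a suitable fixed volume form,
$$Q=\tau^{n-1}\prod_{j=1}^d(1+k_j\tau),\qquad k_j\ge0 .$$
Lemma 1 applies for $\tau>0$. As before, $QR$ is a polynomial of degree at most $\deg Q$.

The form $\omega_Y+i\partial\bar\partial r$ is smooth and Kähler on $E$, with profile $\phi=\tau$. Its scalar curvature $S=R-(\tau Q)''/Q$ is therefore bounded near $\tau=0$. Keep the definition of $B$, and put
$$A=\tau Q+\int_0^\tau(\tau-y)S(y)Q(y)\,dy .$$
Then $A''=QR$. Since $Q$ is nondecreasing, $B\le\tau^2Q/2$. Hence $\phi_c=\tau+O(\tau^2)$ and $C\to+\infty$ as $\tau\to0$.

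Lemma 2 holds on $E$ with the same proof, and (a) and (b) follow as before. The completeness statement in (c) needs only $H\not\equiv0$, which holds because $C$ has a pole. In (d) we now have $u(0)=n$, so we take $v=u-n+\lambda\tau$. For (e), pull the metric back to $L$ and argue as before. ∎

### Punctured bundles ([HS, Theorem 3])

Return to the hypotheses of the main theorem, and replace $A$ by $A-\tau$. Then $C$ is a weighted mean of $R$ over $[0,\tau]$, and it is continuous on $0\le x\le1$. Let $c_0^\times$ be its minimum.

Now $\psi_c=O(x^2)$. Suppose that $\psi_c$ is positive just to the right of $0$. Then $s=\int dx/\psi_c$ tends to $-\infty$ as $x\to0$, and $\log x$ has bounded gradient. Using $\log x$ together with $\log(a-x)$, we obtain criteria 1 and 2 of Lemma 2 on $\{0<r<r_*\}$. By (2), the reduction at level $\tau$ is $\omega_\tau$. This gives the following.

- For $c<c_0^\times$, the metric is complete on the punctured disc bundle.
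- For $c>c_0^\times$, completeness forces $c$ to be one of the finitely many critical values of $C$.
- For $c=c_0^\times$ and non-constant $R$, the metric is complete. It lives on the whole punctured line bundle exactly when $C$ attains its minimum at some $x>0$. For constant $R$, the borderline profile vanishes identically.
- Since $u(0)=0$, the argument of (d) with $v=u+\lambda\tau$ gives the Einstein condition $\frac c{m+1}\omega_M=\rho_M$.

The proviso on the minimum is missing from the 1998 statement, and it is needed. Over a hyperbolic curve $R$ is strictly increasing, so the minimum occurs only at $x=0$. Compare [FYZ, Theorem 1.4].

### Necessity of $\sigma$-constancy ([HS, Theorem 5])

*Take arbitrary data with $\omega_\tau>0$ on $[0,\varepsilon)$. Suppose two distinct smooth profiles $\phi_1,\phi_2$ agree at $0$, and that their scalar curvatures $\sigma_1,\sigma_2$ depend only on $\tau$. Then the data are $\sigma$-constant on this interval.*

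The proof in [HS] uses power series and assumes that the $\sigma_j$ are analytic. A Wronskian makes both unnecessary.

*Proof.* Put $\delta=\phi_2-\phi_1$, and let $Q_1,Q_2$ be the polynomials $Q$ at two points of $M$. By (4), $(Q_j\delta)''=(\sigma_1-\sigma_2)Q_j$. Hence
$$(Q_1\delta)'Q_2\delta-Q_1\delta\,(Q_2\delta)'=\delta^2(Q_1'Q_2-Q_1Q_2')$$
has zero derivative. It vanishes at $0$, so it vanishes identically. Thus the rational function $Q_1/Q_2$ is constant on an interval where $\delta\ne0$, and so it equals its value $1$ at $0$. Therefore $Q$, and with it the eigenvalues of $\gamma$, is independent of the point of $M$. By (4), so is $R$. ∎
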